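\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\m}{\mathcal}
\newcommand{\ff}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short solution of the Erd\H os--Kleitman matching problem for $n\le 3s$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e(n,s)$ be the largest number of subsets of an $n$-element set among which no $s$ are pairwise disjoint. Kupavskii and Sokolov found $e(n,s)$ for $2s<n<3s$ and showed that, for $s\ge3$, every shifted extremal family is one of four explicit constructions. Their proof is a long case analysis, with separate arguments for $n-2s\le 4$.

We give a short proof of the same theorem that treats the whole range at once. The new ingredient is an induction that deletes a $2$-element member of the family. It shows that either the family lies in one of the constructions, or its $2$-element members behave like a complete graph. In the second case, simple averaging finishes the proof.
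\end{abstract}

\section{Introduction}

We write $[a,b]=\{a,\ldots,b\}$ and $[n]=[1,n]$. The symbols $2^X$, $\binom Xk$, $\binom X{\le k}$ and $\binom X{\ge k}$ denote the families of all subsets of $X$ and of its subsets of size exactly, at most and at least $k$. Sets of size $1$, $2$ and $3$ are called \emph{singletons}, \emph{pairs} and \emph{triples}. An \emph{$s$-matching} consists of $s$ pairwise disjoint sets.\footnote{As in \cite{KS}, the empty set is disjoint from itself, so a family with no $s$-matching does not contain it. For $n>2s$ the other convention gives the same extremal families. Indeed, $K_n$ minus a matching has $s$ disjoint edges, so some two intersecting pairs lie outside the family, and $\emptyset$ can be traded for both of them.} Let $e(n,s)$ and $e_k(n,s)$ be the maximum sizes of a subfamily of $2^{[n]}$ and of $\binom{[n]}k$, respectively, that contains no $s$-matching.

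\subsection{The uniform case}

The Erd\H os Matching Conjecture \cite{E} asserts that for $n\ge ks$
\[
e_k(n,s)=\max\Big\{\binom nk-\binom{n-s+1}k,\ \binom{ks-1}k\Big\}.
\]
It holds for $s=2$ \cite{EKR}, for $k=2$ \cite{EG} and for $k=3$ \cite{LM,F17}. A recent preprint of Chi, Sun and Wang \cite{CSW} proves it for $s\ge s_0(k)$. We use none of these results. The only uniform estimate we need is Frankl's elementary bound $e_k(n,s)\le (s-1)\binom{n-1}{k-1}$ from \cite{F87}, and we include its proof.

\subsection{The non-uniform case}

Kleitman \cite{Kl} determined $e(n,s)$ for $n\equiv 0,-1\pmod s$. Frankl and Kupavskii \cite{FK} treated the case $n<2s$, as well as the case when $n$ is slightly below a multiple of $s$. Kupavskii and Sokolov \cite{KS} then settled the range $2s<n<3s$, which completed the solution for $n\le 3s$.

Subsequent work \cite{KS2,KS3,CW1,CW2,CW3} concerns $n=ms+c$ with $m$ fixed, $0\le c<s$ and $s$ large. It led to the theorem of Chi, Kupavskii, Sokolov and Wang \cite{CKSW}, which gives $e(n,s)$ for $m\ge3$ and $s\ge s_0(m)$. For $m=2$ that paper refers to \cite{KS}, and we know of no other proof that covers the whole range $2s<n<3s$.

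\subsection{Main result}

Throughout, $c$ and $\ell$ are positive integers, and
\[
s=\ell+c,\qquad n=2s+c=3s-\ell=2\ell+3c.
\]
The four constructions of \cite{KS} are
\begin{align*}
\m P&=\big\{F\subset[n]: |F|+|F\cap[\ell-1]|\ge3\big\},\\
\m P'&=\binom{[n]}{\ge3}\cup\binom{[2\ell-1]}2,\\
\m Q&=\bigg(\binom{[n]}{\ge3}\setminus\binom{[s+\ell,n]}3\bigg)\cup\binom{[s+\ell-1]}2,\\
\m W&=\big\{F\subset [n]:|F\cap[2s-1]|\ge2\big\}.
\end{align*}
Our purpose is to give a short proof of the main theorem of \cite{KS}. Shifted families are defined in Section~\ref{s.prelim}.

\begin{theorem}[Kupavskii and Sokolov \cite{KS}]\label{t.main}
For all $c,\ell\ge1$ we have
\[
e(n,s)=\max\big\{|\m P|,|\m P'|,|\m Q|,|\m W|\big\}.
\]
If $s\ge3$, then every shifted family in $2^{[n]}$ that has $e(n,s)$ members and no $s$-matching is one of $\m P,\m P',\m Q,\m W$.
\end{theorem}

One more paragraph of argument gives the companion result of \cite{KS} on the truncated lattice.

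\begin{theorem}[\cite{KS}]\label{t.trunc}
Let $s\ge3$. If $\ff\subset\binom{[n]}{\le3}$ has no $s$-matching, then $|\ff|\le\big|\m G\cap\binom{[n]}{\le3}\big|$ for some $\m G\in\{\m P,\m P',\m Q,\m W\}$.
\end{theorem}

The condition $s\ge3$ is not stated in \cite{KS}, but it is needed here. For $n=5$ and $s=2$, there are $11$ sets of size at most $3$ through a fixed element, while each construction has only $10$ sets of size at most $3$.

Several of our ideas come from \cite{KS}: counting the missing pairs and triples, distinguishing whether the end of the ground set carries a large matching of triples, using Frankl's bound when it does not and a random matching when it does (see also \cite{KS2}), and interpolating between $\m P'$ and $\m Q$ by convexity. Deleting a member and applying induction is also a standard device, which \cite{KS} uses for singletons.

What is new is the deletion of a \emph{pair} and the structure that it forces (Lemmas~\ref{l.step} and~\ref{l.structure}), together with an exchange argument for singletons (Lemma~\ref{l.singletons}). These remove the parity-dependent invariant of \cite{KS}, the subdivision according to the size of $\ell$ relative to $c$, and the separate proofs for $c\le4$. We also never need to know which construction is the largest.

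Section~\ref{s.prelim} collects the standard tools, and Section~\ref{s.overview} outlines the argument. Theorem~\ref{t.main} is proved in Sections~\ref{s.singletons}--\ref{s.proof}, and Theorem~\ref{t.trunc} in Section~\ref{s.trunc}.

\section{Preliminaries}\label{s.prelim}

None of the four families has an $s$-matching. As in \cite{KS}, give weight $\alpha$ to the first $a$ elements of $[n]$ and weight $\beta$ to the others, where $(a,\alpha,\beta)$ equals
\[
\big(\ell-1,\tfrac23,\tfrac13\big),\quad \big(2\ell-1,\tfrac12,\tfrac13\big),\quad \big(s+\ell-1,\tfrac12,\tfrac14\big),\quad \big(2s-1,\tfrac12,0\big)
\]
for $\m P,\m P',\m Q,\m W$, respectively. In each case every member has weight at least $1$, while $[n]$ has weight less than $s$.

Given $\ff\subset2^{[n]}$, we call the sets in $\overline\ff=2^{[n]}\setminus\ff$ \emph{missing}, and write $y(i)$ for the number of missing sets of size $i$. We keep $c$ fixed and regard $s$ and $n$ as functions of $\ell$. The four constructions miss the following numbers of sets:
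\begin{align*}
p(\ell)&=|\overline{\m P}|=1+n+\binom{\ell+3c+1}2,\\
p'(\ell)&=|\overline{\m P'}|=1+n+\binom n2-\binom{2\ell-1}2,\\
q(\ell)&=|\overline{\m Q}|=1+n+\binom n2-\binom{2\ell+c-1}2+\binom{2c+1}3,\\
w(\ell)&=|\overline{\m W}|=2^{c+2}s.
\end{align*}
Let $M(\ell)$ be the least of these numbers. Note that $p'$, $q$ and $w$ are linear in $\ell$, because the quadratic terms cancel.

A family is an \emph{up-set} if it is closed under taking supersets. It is \emph{shifted} if, whenever it contains $\{a_1<\dots<a_k\}$, it contains every $\{b_1<\dots<b_k\}$ with $b_i\le a_i$ for all $i$. We use the basic property of shifting \cite{F87}: for every family with no $s$-matching, there is a shifted family with no $s$-matching that has the same number of sets of each size.

If $\ff$ is shifted and has no $s$-matching, then one of the pairs $\{i,s+i\}$, $i\in[s]$, is missing. Hence
\begin{equation}\label{e.pair}
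\{s,2s\}\notin\ff,\qquad\text{and so}\qquad \{x,n\}\notin\ff\ \text{ for all }x\in[s,n-1].
\end{equation}

Finally, we state Frankl's bound in terms of missing sets and recall a proof by Katona's circle method \cite{Ka}.

\begin{lemma}[Frankl \cite{F87}]\label{l.frankl}
Let $k,t\ge1$ and $|X|=N\ge kt$. If $\m G\subset\binom Xk$ has no $t$-matching, then
\[
\bigg|\binom Xk\setminus\m G\bigg|\ge\frac{N-k(t-1)}{N}\binom Nk=\frac{N-k(t-1)}{k}\binom{N-1}{k-1}.
\]
\end{lemma}

\begin{proof}
The case $t=1$ is trivial, so let $t\ge2$. Place $X$ on a circle and consider the $N$ arcs of $k$ consecutive elements. Suppose that $k(t-1)+1$ arcs belong to $\m G$. Add any $k-1$ further arcs, and number these $kt$ arcs in cyclic order. Each residue class modulo $k$ is a $t$-matching, and one class contains no added arc, a contradiction. Thus at most $k(t-1)$ of the $N$ arcs belong to $\m G$. Now average over all cyclic orders.
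\end{proof}

\section{An overview of the proof}\label{s.overview}

Call $\ff\subset2^{[n]}$ \emph{admissible} if it is a shifted up-set with no singletons and no $s$-matching. All four constructions are admissible. In Section~\ref{s.singletons} we reduce Theorem~\ref{t.main} to the following statement.

\begin{theorem}\label{t.adm}
Every admissible family satisfies $|\overline\ff|\ge M(\ell)$. For $s\ge3$, equality implies that $\ff$ is one of $\m P,\m P',\m Q,\m W$.
\end{theorem}

We prove it by induction on $\ell$. Deleting both elements of a pair of $\ff$ keeps $c$ and lowers $\ell$ by one. Since $M(\ell)-M(\ell-1)$ is small, a pair of an extremal family meets few missing sets. Let $v$ be the largest element covered by a pair of $\ff$. In Section~\ref{s.pair} we apply this observation to $\{1,v\}$. Unless $\ff$ lies in $\m P$ or $\m P'$, it follows that $\ff$ contains every pair in $[v]$ that meets $[s]$. For building $s$-matchings, this is as good as having all pairs in $[v]$.

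It remains to count missing triples. Section~\ref{s.y3} bounds their number from above and from below, and Section~\ref{s.proof} shows that the bounds are compatible only if $\ff$ lies in $\m Q$ or $\m W$.

\section{Avoiding $1$-element sets}\label{s.singletons}

\begin{lemma}\label{l.singletons}
Let $s\ge3$. A shifted family $\ff\subset2^{[n]}$ with $e(n,s)$ members and no $s$-matching is admissible.
\end{lemma}

\begin{proof}
Adding a superset of a member creates no $s$-matching, so $\ff$ is an up-set. By shiftedness, it remains to rule out $\{1\}\in\ff$.

Consider the inclusion-maximal missing sets that contain $n$. If there is only one, then it contains $[s,n]$ by \eqref{e.pair}. All its subsets are missing, so $|\overline\ff|\ge2^{s+c+1}>2^{c+2}s=|\overline{\m W}|$, which is impossible. Hence there are two such sets, $A_1$ and $A_2$.

Suppose that $\{1\}\in\ff$. Remove $\{1\}$ from $\ff$ and add $A_1$ and $A_2$. The new family is larger, so it has an $s$-matching. Since $A_1$ and $A_2$ intersect, this matching uses exactly one of them, say $A_1$. Note that $1\notin A_1$, as $\ff$ is an up-set. If the matching does not cover $1$, replace $A_1$ by $\{1\}$. Otherwise it has a member $F\ni1$ with $|F|\ge2$, and we replace $F$ and $A_1$ by $\{1\}$ and $A_1\cup(F\setminus\{1\})$. The last set is in $\ff$ by the maximality of $A_1$. In both cases we obtain an $s$-matching in $\ff$, a contradiction.
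\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main} from Theorem~\ref{t.adm}]
The constructions give the lower bound. If $s=2$, then $n=5$, and a family with no $2$-matching never contains a set together with its complement. Thus $e(5,2)\le16=|\m P|$. If $s\ge3$, then $e(n,s)$ is attained by a shifted family, and Lemma~\ref{l.singletons} shows that Theorem~\ref{t.adm} applies to every such family.
\end{proof}

\section{Deleting a pair}\label{s.pair}

The base of the induction is Kleitman's averaging over partitions \cite{Kl}.

\begin{lemma}\label{l.base}
Theorem~\ref{t.adm} holds for $\ell=1$, and $M(1)=p(1)$.
\end{lemma}

\begin{proof}
Here $n=3c+2$ and $\binom n3=c\binom n2$. Every partition of $[n]$ into a pair and $c$ triples has a missing part. For a uniformly random partition, the expected number of missing parts is
\[
\frac{y(2)}{\binom n2}+\frac{c\,y(3)}{\binom n3}=\frac{y(2)+y(3)}{\binom n2}.
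\]
Hence $|\overline\ff|\ge1+n+\binom n2=p(1)$. Applying this to the four constructions gives $M(1)=p(1)$.

Suppose that equality holds and $s\ge3$, so that $n\ge8$. Then every partition has exactly one missing part, so every missing triple meets every missing pair. By \eqref{e.pair}, at least $2s-1>3$ missing pairs contain $n$, and so every missing triple contains $n$. If $\{1,2\}\in\ff$, then a partition with parts $\{1,2\}$ and $\{3,4,n\}$ shows that $\{3,4,n\}$ is missing. But then $\{5,6,n\}$ is missing, and so is the pair $\{5,6\}$, which does not meet $\{3,4,n\}$. Thus $\ff$ has no pairs, and $\ff=\binom{[n]}{\ge3}=\m P$.
\end{proof}

\begin{lemma}\label{l.step}
For $\ell\ge2$ we have $M(\ell)\le M(\ell-1)+n-\ell+2$.
\end{lemma}

\begin{proof}
The increments $p(j)-p(j-1)=j+3c+2$ grow with $j$, and the one at $j=\ell$ equals $n-\ell+2$. This proves the lemma if $M(\ell-1)=p(\ell-1)$. Otherwise $M(\ell-1)=f(\ell-1)<p(\ell-1)$ for one of the linear functions $f\in\{p',q,w\}$. Since $f(1)\ge p(1)$ by Lemma~\ref{l.base}, the slope of $f$ is less than some increment of $p$ on $[1,\ell-1]$. Therefore $M(\ell)\le f(\ell)<f(\ell-1)+n-\ell+2$.
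\end{proof}

From now until the end of Section~\ref{s.proof}, we assume that $\ell\ge2$, that Theorem~\ref{t.adm} holds for $\ell-1$, and that
\[
\ff\text{ is admissible and }|\overline\ff|\le M(\ell).
\]
It suffices to show that $\ff$ is \emph{contained} in one of the four constructions, since the bound on $|\overline\ff|$ then forces it to equal that construction.

If all pairs of $\ff$ lie in $[2\ell-1]$, then $\ff\subset\m P'$. So we may assume that the largest element $v$ covered by a pair of $\ff$ satisfies $v\ge2\ell$. The next lemma is the key step.

\begin{lemma}\label{l.structure}
Either $\ff\subset\m P$, or $v>s$ and $\{s,v\}\in\ff$.
\end{lemma}

\begin{proof}
By shiftedness, the pairs of $\ff$ through $v$ are $\{1,v\},\ldots,\{g,v\}$ for some $g\in[v-1]$. Let $\tau$ be the number of missing triples through $v$.

The members of $\ff$ disjoint from $\{1,v\}$ contain no $(s-1)$-matching. After an order-preserving relabelling, they form an admissible family with parameters $\ell-1$ and $c$. By induction, at least $M(\ell-1)$ missing sets are disjoint from $\{1,v\}$. By Lemma~\ref{l.step}, at most $n-\ell+2$ missing sets meet $\{1,v\}$. These include two singletons, $n-v$ pairs through $1$, another $n-1-g$ pairs through $v$, and $\tau$ triples. Consequently,
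\begin{equation}\label{e.key}
g\ge\ell-1+(n-v)+\tau.
\end{equation}

If $g\ge s$, we are done. So let $g<s$. Then \eqref{e.key} gives $v\ge n-c=2s$ and $\tau\le c<s$. It follows that $\{s,2s,n\}\in\ff$. Indeed, otherwise $s$ triples through $v$ would be missing, namely $\{x,v,n\}$ if $v<n$ and $\{x,2s,n\}$ if $v=n$, for $x\in[s,2s-1]$. Now consider the $s$-matching
\[
\{i,s+i\}\quad(1\le i\le\ell),\qquad\{i,s+i,s+c+i\}\quad(\ell<i\le s).
\]
Its triples belong to $\ff$ by shiftedness. If $g\ge\ell$, then so do its pairs. Hence $g\le\ell-1$, and \eqref{e.key} forces $g=\ell-1$, $v=n$ and $\tau=0$.

In particular $\{n-2,n-1,n\}\in\ff$, so $\ff$ contains all triples and therefore has no $\ell$ disjoint pairs. It contains the pairs $\{i,n+1-i\}$ for $i\in[\ell-1]$, so $\{\ell,\ell+1\}$ is missing. Thus every pair of $\ff$ meets $[\ell-1]$, that is, $\ff\subset\m P$.
\end{proof}

\section{Bounds on $y(3)$}\label{s.y3}

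We may now assume that $v>s$ and $\{s,v\}\in\ff$. Then $v\le2s-1$ by \eqref{e.pair}. Put
\[
v=2\ell-1+d,\qquad B=[v+1,n],
\]
so that $1\le d\le2c$ and $|B|=3c+1-d$. We begin with the upper bounds.

\begin{lemma}\label{l.upper}
\textup{(i)} We have $y(3)<dv$.

\textup{(ii)} If $d\le c$, then $y(3)\le d(4c^2-1)/3$, and the inequality is strict for $d<c$.
\end{lemma}

\begin{proof}
All pairs of $\ff$ lie in $[v]$, so $|\overline\ff|\ge1+n+\binom n2-\binom v2+y(3)$. Comparing this with $p'(\ell)$ and with $q(\ell)$, we get
\[
y(3)\le\binom v2-\binom{2\ell-1}2,\qquad
y(3)\le\binom v2-\binom{2\ell+c-1}2+\binom{2c+1}3.
\]
The first bound equals $dv-\binom{d+1}2$, which proves (i). For (ii), average the two bounds with weights $1-\frac dc$ and $\frac dc$. The corresponding average of $2\ell-1$ and $2\ell+c-1$ is $v$. By the strict convexity of $\binom x2$, we obtain $y(3)\le\frac dc\binom{2c+1}3=d(4c^2-1)/3$, with strict inequality for $d<c$.
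\end{proof}

The lower bounds rest on the following consequence of $\{s,v\}\in\ff$.

\begin{lemma}\label{l.split}
Let $A\subset[v]$ be such that $v+|A|$ is even and at most $2s$. Then $[v]\setminus A$ can be partitioned into pairs of $\ff$.
\end{lemma}

\begin{proof}
Write $v-|A|=2k$. Then $k\le s-|A|$, so we can choose $k$ elements of $[s]\setminus A$. Match them arbitrarily with the other $k$ elements of $[v]\setminus A$. By shiftedness, all these pairs belong to $\ff$.
\end{proof}

\begin{lemma}\label{l.lower}
Suppose that $B$ contains $j\ge0$ disjoint triples of $\ff$, and let $Y$ be the rest of $B$. Put $r=2(s-j)-v$, and assume that $0\le 2r\le|Y|$. Then $r\ge1$ and
\[
y(3)\ge\frac vr\binom{|Y|}2.
\]
\end{lemma}

\begin{proof}
Note that $r<v$, since $v>s$. Choose uniformly at random $r$ disjoint triples, each with one element in $[v]$ and two in $Y$. By Lemma~\ref{l.split}, the rest of $[v]$ splits into $(v-r)/2=s-j-r$ pairs of $\ff$. Together with the $j$ given triples, these sets form an $s$-matching. So at least one of the $r$ random triples is missing, and in particular $r\ge1$. Each of them is uniformly distributed over the $v\binom{|Y|}2$ triples of this shape. Hence at least a $1/r$ fraction of those triples is missing.
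\end{proof}

\section{Proof of Theorem~\ref{t.adm}}\label{s.proof}

We complete the inductive step by showing that $\ff\subset\m W$ or $\ff\subset\m Q$.

\subsection{Large $d$}

Suppose that $d=2c$, that is, $v=2s-1$. For every $x\in[v]$, Lemma~\ref{l.split} splits $[v]\setminus\{x\}$ into $s-1$ pairs of $\ff$. So all subsets of $\{x\}\cup B$ are missing, which means that $\ff\subset\m W$.

Suppose that $c<d<2c$. Apply Lemma~\ref{l.lower} with $j=0$. Here $r=2c+1-d\in[2,c]$ and $|Y|=c+r\ge 2r$. Since
\[
2\binom{c+r}2-2rd=(c-r)(c-r-1)+2r(r-2)\ge0,
\]
we get $y(3)\ge dv$. This contradicts Lemma~\ref{l.upper}(i).

\subsection{Small $d$}

Let $d\le c$. Suppose first that $B$ does not contain $c-d+1$ disjoint triples of $\ff$. We have $|B|\ge3(c-d+1)$, so Lemma~\ref{l.frankl} gives
\[
y(3)\ge\frac{2d+1}3\binom{3c-d}2\ge\frac{(2d+1)c(2c-1)}3\ge\frac{d(4c^2-1)}3,
\]
where we used $3c-d\ge2c$ and $(2d+1)c\ge d(2c+1)$. By Lemma~\ref{l.upper}(ii), $d=c$. Then $v=s+\ell-1$, and $B$ contains no triple of $\ff$. Thus $\ff\subset\m Q$.

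Suppose now that $B$ contains $c-d+1$ disjoint triples of $\ff$. Apply Lemma~\ref{l.lower} with $j=c-d+1$. Here $r=d-1$ and $|Y|=2r$, so we get $d\ge2$ and $y(3)\ge(2d-3)v$. For $d\ge3$ this contradicts Lemma~\ref{l.upper}(i).

We are left with $d=2$, so that $c\ge2$ and $v=2\ell+1$. By Lemma~\ref{l.split}, both $[v-1]$ and $[2,v]$ split into $\ell$ pairs of $\ff$. The first splitting shows that the $3c$-element set $[v,n]$ contains no $c$ disjoint triples of $\ff$. By Lemma~\ref{l.frankl}, it contains at least $\binom{3c-1}2$ missing triples. The second splitting, together with the $c-1$ triples in $B$, shows that the triple $\{1\}\cup Y$ is missing as well. Hence
\[
y(3)>\binom{3c-1}2=\frac{2(4c^2-1)}3+\frac{(c-2)(11c-5)}6\ge\frac{2(4c^2-1)}3,
\]
which contradicts Lemma~\ref{l.upper}(ii). This proves Theorem~\ref{t.adm}, and with it Theorem~\ref{t.main}.\qed

\section{The truncated lattice}\label{s.trunc}

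\begin{proof}[Proof of Theorem~\ref{t.trunc}]
After shifting and adding all supersets of members, we may assume that $\ff$ is a shifted up-set in $2^{[n]}$. In this proof we count only missing sets of size at most $3$, and redefine $w$ and $M$ accordingly. The functions $p,p',q$ are unchanged, and $w$ is still linear in $\ell$. Sections~\ref{s.pair}--\ref{s.proof} never use larger missing sets in a count. So Lemma~\ref{l.step} remains valid, and every admissible family misses at least $M(\ell)$ sets.

We show by induction on $\ell$ that every shifted up-set with no $s$-matching misses at least $M(\ell)$ sets if $s\ge3$, and at least $M(\ell)-1$ sets if $s=2$. We may assume that $\{1\}\in\ff$. If $\ell=1$, then the $(3c+1)$-element set $[2,n]$ carries no $c$-matching. Counting $\emptyset$ and using Lemma~\ref{l.frankl} for $k=1,2,3$, we find at least
\[
1+(2c+2)+\tfrac32c(c+3)+2c(3c-1)=p(1)+3c^2-3c-1
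\]
missing sets, as required. If $\ell\ge2$, apply induction to $[2,n-1]$, which carries no $(s-1)$-matching, and count the missing sets through $n$. One of them is $\{n\}$.
\begin{itemize}
\item If $\{\ell-1,n\}$ is missing, then there are at least $n-\ell+2$ of them. Also $\ell\ge3$, so $s-1\ge3$.
\item Otherwise, consider the $s$-matching formed by $\{1\}$, the pairs $\{i,s+i-1\}$ for $1<i<\ell$, and the triples $\{i,s+i-1,s+c+i\}$ for $\ell\le i\le s$. One of its triples is missing, and hence so is $\{x,n-1,n\}$ for every $x\in[s,n-2]$. Together with \eqref{e.pair}, this gives $2(n-s)\ge n-\ell+3$ missing sets through $n$.
\end{itemize}
In both cases $\ff$ misses at least $M(\ell-1)+n-\ell+2\ge M(\ell)$ sets.
\end{proof}

\end{document}
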